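\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hN}{\widehat{N}}

\begin{document}
\title[Cone integrals for virtually nilpotent groups]
{Cone integrals for virtually nilpotent groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sulca's theorem that the zeta functions counting
subgroups or normal subgroups of a finitely generated virtually nilpotent group
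are finite sums of Euler products of cone integrals, with no prime excluded.
In Mal'cev coordinates, the definition of a subgroup asks certain polynomials to
be integral at all integer points. Their values generate a finitely generated
abelian group, and any finite set of generators gives the cone conditions.
We also recover the consequences of the theorem for subgroup growth.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent The subgroups of finite index in a finitely generated group $G$ are
enumerated by the Dirichlet series
\[
\zeta_G^{\leq}(s)=\sum_{A\leq G,\ [G:A]<\infty}[G:A]^{-s}
\qquad\text{and}\qquad
\zeta_G^{\lhd}(s)=\sum_{A\lhd G,\ [G:A]<\infty}[G:A]^{-s}.
\]
Throughout, $*$ is one of the relations $\leq$ and $\lhd$, and $\alpha_G^*$ is
the abscissa of convergence of $\zeta_G^*(s)$.

Grunewald, Segal and Smith \cite{GSS} began the study of these series with the
$\tau$-groups, that is, the finitely generated torsion-free nilpotent groups.
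They obtained Euler products with rational local factors. Du Sautoy and
Grunewald \cite{dSG} wrote almost all of these factors as cone integrals, and
deduced that $\alpha_G^*$ is rational and that $\zeta_G^*(s)$ continues
meromorphically past it. Virtually abelian groups were treated by du Sautoy,
McDermott and Smith \cite{dSMS}. Sulca \cite{Su} then obtained cone integrals for
all finitely generated virtually nilpotent groups and at all primes; see
\cite{Su2} for later applications. Our purpose is to give a simpler proof of his
theorem. We begin with the notation needed to state it.

Every finitely generated virtually nilpotent group $G$ fits into an extension
\[
S:\ 1\rightarrow N\rightarrow G\xrightarrow{\ \pi\ }F\rightarrow 1
\]
with $N$ a $\tau$-group and $F$ finite. As in \cite{Su}, we call $S$ a
\emph{virtually $\tau$-group}. Let $h$ be the Hirsch length of $N$. For $K*F$,
let $a_n^*(S,K)$ be the number of $A*G$ with $\pi(A)=K$ and
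$[\pi^{-1}(K):A]=[N:A\cap N]=n$. Put
\[
\zeta_{S,K}^*(s)=\sum_{n\geq1}a_n^*(S,K)\,n^{-s},\qquad
\zeta_{S,K,p}^*(s)=\sum_{k\geq0}a_{p^k}^*(S,K)\,p^{-ks},
\]
and let $\alpha_{S,K}^*$ be the abscissa of convergence of the first series.
Sorting subgroups by their image in $F$ gives
\begin{equation}\label{eq:sum}
\zeta_G^*(s)=\sum_{K*F}[F:K]^{-s}\,\zeta_{S,K}^*(s).
\end{equation}

\emph{Cone integral data} consist of a finite list
$\D=(f_0,g_0;f_1,g_1,\ldots,f_l,g_l)$ of non-zero polynomials over $\Q$ in $m$
variables. The associated \emph{cone integral} at a prime $p$ is
\[
Z_\D(s,p)=\int_{\M(\D,p)}|f_0(w)|_p^s\,|g_0(w)|_p\,d\mu(w),
\]
where $\mu$ is the Haar probability measure on $\Z_p^m$ and
\[
\M(\D,p)=\{w\in\Z_p^m: v_p(f_j(w))\leq v_p(g_j(w))\text{ for }1\leq j\leq l\}.
\]
Let $a_{p,0}$ be the constant term of $Z_\D(s,p)$ as a series in $p^{-s}$. The
\emph{Euler product of cone integrals} with data $\D$ is
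$Z_\D(s)=\prod a_{p,0}^{-1}Z_\D(s,p)$, taken over the primes with
$a_{p,0}\neq0$.

The following is \cite[Theorem 1]{Su}, together with its local form
\cite[Theorem 2.3]{Su}.

\begin{thm}\label{thm:1}
Let $S$ be a virtually $\tau$-group, let $*\in\{\leq,\lhd\}$ and let $K*F$.
There are cone integral data $\D$ such that
\[
\zeta_{S,K,p}^*(s)=(1-p^{-1})^{-h}\,Z_\D(s-h-|K|+1,\,p)
\]
for every prime $p$, and
\[
\zeta_{S,K}^*(s)=\prod_p\zeta_{S,K,p}^*(s)=Z_\D(s-h-|K|+1).
\]
\end{thm}

Taking $F=1$ gives

\begin{coro}
If $N$ is a $\tau$-group of Hirsch length $h$, then $\zeta_N^*(s)=Z_\D(s-h)$ for
suitable cone integral data $\D$.
\end{coro}

Apart from textbook facts, our proof of Theorem \ref{thm:1} quotes one result:
Hall's theorem that products and powers in a $\tau$-group are polynomial in
Mal'cev coordinates.

The integral we use is not new. It runs over the good bases of
\cite[Section 2]{GSS}, enlarged by coset representatives as in \cite{dS} and
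\cite{Su}. The back substitution that tests membership in a subgroup is, in
substance, the algorithm of \cite[Proposition 2.6]{Su}. The main work in
\cite{Su} is to describe the domain of integration by cone conditions. This is
done there with a commutator criterion for good bases, an induction on $h$, and
seven families of further conditions for closure and normality. We need none of
these. We apply the back substitution to \emph{every} non-degenerate tuple,
whether or not it comes from a subgroup, and write down the definition of a
(normal) subgroup with its universal quantifiers. The quantifiers are then
removed by the fact that a subgroup of a finitely generated abelian group is
finitely generated (Lemma \ref{lem:finite}). This step is a variant of the
classical observation, going back to P\'olya \cite{Po}, that finitely many values
decide whether a polynomial is integer-valued.

Two other parts of the proof also become shorter. We integrate over
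$\prod_{p\in P}\Z_p$ for a finite set of primes $P$, so the Euler product follows
from Fubini's theorem and needs no proof of its own. We also compute measures one
coordinate at a time, so the Haar measure of the completed group never appears.

For completeness we derive the two other theorems of \cite{Su} as well. A
\emph{$\Q$-Mal'cev completion} of $S$ is an extension
$1\to\mathfrak N\to\mathfrak G\to F\to1$ into which $S$ embeds, by the identity
on $F$, so that $\mathfrak N$ is the $\Q$-Mal'cev completion of $N$. The last
condition means that $\mathfrak N$ is torsion-free, radicable and nilpotent, and
that each of its elements has a positive power in $N$.

\begin{thm}\label{thm:2}
Suppose that the virtually $\tau$-groups $S'$ and $S''$ have isomorphic
$\Q$-Mal'cev completions, and let $\gamma:F'\to F''$ be the induced isomorphism
of their finite quotients. Then $\alpha^*_{S',K}=\alpha^*_{S'',\gamma(K)}$ for
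all $K*F'$.
\end{thm}

\begin{thm}\label{thm:3}
Let $S$ be a virtually $\tau$-group with $G$ infinite.
\begin{enumerate}[I.]
\item The number $\alpha_G^*$ is rational, is determined by the $\Q$-Mal'cev
completion of $S$, and satisfies $\alpha_G^*\leq\alpha_N^*+1\leq h+1$.
\item For some $\delta>0$, the function $\zeta_G^*(s)$ extends meromorphically to
$\Re(s)>\alpha_G^*-\delta$. On the line $\Re(s)=\alpha_G^*$ it has exactly one
pole, namely $s=\alpha_G^*$.
\item For $K*F$, the factors $\zeta_{S,K,p}^*(s)$ lie in $\Q(p^{-s})$, with
numerators and denominators of degree bounded independently of $p$. Either
$\zeta_{S,K}^*(s)$ is a Dirichlet polynomial, or $\alpha_{S,K}^*$ is rational and
the analogue of II holds for $\zeta_{S,K}^*(s)$.
\end{enumerate}
\end{thm}

The first alternative in III is not listed in \cite[Theorem 3]{Su}, but it does
occur. For the infinite dihedral group, with $N=\Z$ and $|F|=2$, one has
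$\zeta^\lhd_{S,F}(s)=1+2^{1-s}$.

\section{Coordinates and completions of virtually nilpotent groups}

\noindent The material of this section is standard. We put polynomial coordinates
on $G$, and then let the coordinates range over a product of rings of $p$-adic
integers. If $h=0$, then $\zeta_{S,K}^*(s)=1$ and Theorem \ref{thm:1} holds with
$\D=(1,1)$, so we assume that $h\geq1$.

\subsection{Preliminaries}
Choose a Mal'cev basis $x_1,\ldots,x_h$ of $N$. Thus the subgroups
$N_i=\langle x_i,\ldots,x_h\rangle$, with $N_{h+1}=1$, form a central series of
$N$ with infinite cyclic factors. Write $x^a=x_1^{a_1}\cdots x_h^{a_h}$ for
$a\in\Z^h$. Choose any lifts $c_\sigma\in G$ of the elements $\sigma\in F$, with
$c_1=1$. Each $y\in G$ is uniquely of the form $c_\sigma x^a$. We call $y[i]=a_i$
its $i$th \emph{coordinate}, and we identify the set $G$ with $F\times\Z^h$.

Hall's theorem \cite[Theorem 6.5]{H} states that the coordinates of $x^ax^b$ and
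of $(x^a)^\lambda$ are polynomials over $\Q$ in $(a,b)\in\Z^{2h}$ and in
$(a,\lambda)\in\Z^{h+1}$, respectively. We have
\[
c_\sigma x^a\cdot c_\rho x^b
=c_{\sigma\rho}\cdot(c_{\sigma\rho}^{-1}c_\sigma c_\rho)
\cdot\prod_{i=1}^h(c_\rho^{-1}x_ic_\rho)^{a_i}\cdot x^b,
\qquad
(c_\sigma x^a)^{-1}=(x^a)^{-1}c_\sigma^{-1}.
\]
Hence products and inverses in $G$ are also given by polynomials over $\Q$, once
the images of the arguments in $F$ are fixed. Computing in $N/N_{i+1}$, we find
that for $y\in G$, $z\in N_i$ and $\lambda\in\Z$,
\begin{equation}\label{eq:lead}
(yz^\lambda)[j]=y[j]\quad(j<i),\qquad (yz^\lambda)[i]=y[i]+\lambda\,z[i].
\end{equation}

\subsection{The completion at a finite set of primes}
Let $P$ be a non-empty finite set of primes. A \emph{$P$-number} is a positive
integer with all its prime factors in $P$. Put
\[
R=\prod_{p\in P}\Z_p\ \subset\ L=\prod_{p\in P}\Q_p,\qquad
|r|=\prod_{p\in P}|r_p|_p,\qquad \kappa=\prod_{p\in P}(1-p^{-1}).
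\]
The ring $R$ is open and closed in $L$, and $\Z$ is dense in $R$. We give $R$ its
Haar probability measure. The open additive subgroups of $R$ are the ideals $dR$
with $d$ a $P$-number. Such an ideal has index $d$. Its generators $r$ satisfy
$|r|=1/d$ and form a set of measure $\kappa/d$.

By density, a rational polynomial that maps $\Z^n$ into $\Z$ maps $R^n$ into $R$.
The polynomials above therefore define continuous products and inverses on
$\hG=F\times R^h$. They also define continuous powers $z^\lambda$ for
$z\in\hN=\{1\}\times R^h$ and $\lambda\in R$. By continuity, $\hG$ is a compact
group, $G$ is a dense subgroup, and the projection $\pi:\hG\to F$ is a
homomorphism. Moreover $z^\lambda$ is a limit of ordinary powers of $z$, so it
lies in every closed subgroup that contains $z$.

The closure $\hN_i$ of $N_i$ consists of the elements of $\hN$ whose first $i-1$
coordinates vanish. Formula \eqref{eq:lead} persists for $y\in\hG$, $z\in\hN_i$
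and $\lambda\in R$. In particular, $z\mapsto z[i]$ is a homomorphism from $\hN_i$
onto $R$ with kernel $\hN_{i+1}$. For an open subgroup $U$ of $\hG$, put
$U_i=U\cap\hN_i$ and define $P$-numbers $d_i=d_i(U)$ by
\[
\{z[i]:z\in U_i\}=d_iR.
\]
Then $[\hN_i:U_i]=d_i\,[\hN_{i+1}:U_{i+1}]$, so that
\begin{equation}\label{eq:index}
[\hN:U_1]=d_1\cdots d_h.
\end{equation}

\begin{lemma}\label{lem:open}
The map $U\mapsto A=U\cap G$ is a bijection from the open subgroups of $\hG$ to
the subgroups $A\leq G$ for which $[N:A\cap N]$ is a $P$-number. We have
$\pi(A)=\pi(U)$ and $[N:A\cap N]=d_1\cdots d_h$, and $A\lhd G$ if and only if
$U\lhd\hG$.
\end{lemma}

\begin{proof}
The group $G$ meets every non-empty open subset of $\hG$, and $U$ is open and
closed. So $U$ is the closure of $A$, and $N$ meets every coset of $U_1$ in
$\hN$. With \eqref{eq:index}, this gives everything except surjectivity.

Let $A\leq G$ be such that $n=[N:A\cap N]$ is a $P$-number. As $A\cap N$ is
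subnormal in $N$, it contains $N^n=\langle z^n:z\in N\rangle$, which is normal in
$G$. The image of $c_\sigma x^a$ in $G/N^n$ depends only on $\sigma$ and on $a$
modulo $n$. Since $R/nR=\Z/n\Z$, the quotient map extends to a locally constant
map $\hG\to G/N^n$, which is a homomorphism by density. The preimage of $A/N^n$
is an open subgroup that meets $G$ in $A$.
\end{proof}

\section{From subgroups to Euler products of cone integrals}

\noindent Fix $*$ and $K*F$. We prove Theorem \ref{thm:1} in the form below,
which contains both the local formula and the Euler product. There are two steps:
we measure the set of tuples that describe a given subgroup, and we decide which
tuples describe a subgroup. The last two subsections deduce Theorems \ref{thm:2}
and \ref{thm:3}.

\begin{theorem}\label{thm:P}
There are cone integral data $\D$ such that, for every non-empty finite set of
primes $P$ and for $\Re(s)>h+|K|-1$,
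\[
\sum_{P\text{-numbers }n}a_n^*(S,K)\,n^{-s}
=\prod_{p\in P}(1-p^{-1})^{-h}\,Z_\D(s-h-|K|+1,\,p).
\]
\end{theorem}

\subsection{The frames of an open subgroup}
A \emph{frame} is a tuple
\[
w=\bigl(t_1,\ldots,t_h,(u_\sigma)_{\sigma\in K\setminus\{1\}}\bigr),
\qquad t_i\in\hN_i,\quad u_\sigma\in c_\sigma\hN.
\]
We put $u_1=1$. The coordinates $t_{ij}=t_i[j]$ for $i\leq j$, together with the
$u_\sigma[j]$ for $\sigma\neq1$, identify the set of frames with $R^m$, where
$m=h(h+1)/2+h(|K|-1)$. Let $\Delta=t_{11}\cdots t_{hh}$, and call $w$
\emph{regular} if $\Delta(w)$ is invertible in $L$. The other frames form a null
set. For any frame $w$, define
\[
\phi_\sigma(w,\lambda)=u_\sigma t_1^{\lambda_1}\cdots t_h^{\lambda_h},
\qquad
U(w)=\{\phi_\sigma(w,\lambda):\sigma\in K,\ \lambda\in R^h\}.
\]
The set $U(w)$ has image $K$ in $F$, but it need not be a subgroup. By
\eqref{eq:lead},
\begin{equation}\label{eq:tri}
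\phi_\sigma(w,\lambda)[i]
=t_{ii}\lambda_i+q_{\sigma,i}(w,\lambda_1,\ldots,\lambda_{i-1}),
\end{equation}
where $q_{\sigma,i}=(u_\sigma t_1^{\lambda_1}\cdots t_{i-1}^{\lambda_{i-1}})[i]$
is a polynomial over $\Q$ that does not depend on $P$.

\begin{proposition}\label{prop:measure}
Let $U$ be an open subgroup of $\hG$ with $\pi(U)=K$, and let $\Omega_U$ be the
set of regular frames $w$ with $U(w)=U$. A frame lies in $\Omega_U$ if and only
if all $t_i$ and $u_\sigma$ lie in $U$ and $t_{ii}R=d_iR$ for all $i$. The set
$\Omega_U$ is open, and its measure is
\[
\kappa^h\prod_{j=1}^h d_j^{-(j+|K|-1)}.
\]
\end{proposition}

\begin{proof}
Let $w\in\Omega_U$. Its members lie in $U(w)=U$, so $t_{ii}\in d_iR$. Write a
given $z\in U_i$ as $\phi_1(w,\lambda)$. If $\lambda_1=\cdots=\lambda_{j-1}=0$,
then $z[j]=t_{jj}\lambda_j$. Regularity thus gives
$\lambda_1=\cdots=\lambda_{i-1}=0$ in turn, and then $z[i]\in t_{ii}R$. Hence
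$t_{ii}R=d_iR$.

Conversely, a frame satisfying the stated conditions is regular and has
$U(w)\subseteq U$. Any $z\in U_i$ has $z[i]=\lambda_it_{ii}$ for some
$\lambda_i\in R$, and so $z\in t_i^{\lambda_i}U_{i+1}$. Given $y\in U$ with
$\pi(y)=\sigma$, apply this for $i=1,\ldots,h$, starting from
$u_\sigma^{-1}y\in U_1$. We get $y\in U(w)$.

This description shows that $\Omega_U$ is open. To find its measure, let
$y\in U$. By \eqref{eq:lead}, the elements of $U\cap y\hN$ that share their first
$j-1$ coordinates with $y$ form the coset $yU_j$, and their $j$th coordinates
fill out $y[j]+d_jR$. Now choose the coordinates of each member of
$w\in\Omega_U$ from left to right. There are $j+|K|-1$ coordinates in position
$j$. One of them, $t_{jj}$, ranges over the generators of $d_jR$, a set of
measure $\kappa/d_j$. Each of the others ranges over a coset of $d_jR$, of
measure $1/d_j$, whatever the earlier choices were. Fubini's theorem gives the
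formula.
\end{proof}

\subsection{The cone conditions and the proof of Theorem \ref{thm:1}}
Regard the $m$ coordinates of $w$ as indeterminates, and put
$\Lambda=\Q[w,\Delta^{-1}]$. This ring does not depend on $P$. For each $P$,
evaluation at a regular frame is a ring homomorphism $\Lambda\to L$.

\begin{lemma}\label{lem:finite}
Let $\Theta$ be a finite subset of $\Lambda[X_1,\ldots,X_n]$. There are non-zero
$\theta_1,\ldots,\theta_l\in\Lambda$ such that, for every $P$ and every regular
frame $w$,
\[
\Phi(w,\xi)\in R\ \text{ for all }\Phi\in\Theta\text{ and }\xi\in R^n
\quad\Longleftrightarrow\quad
\theta_1(w),\ldots,\theta_l(w)\in R.
\]
\end{lemma}

\begin{proof}
Since $\Z$ is dense in $R$ and $R$ is closed in $L$, the left side need only be
tested for $\xi\in\Z^n$. For such $\xi$, the elements
$\Phi(\,\cdot\,,\xi)\in\Lambda$ are integer combinations of the finitely many
coefficients of the members of $\Theta$. The additive group that these elements
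generate is therefore finitely generated. Take $\theta_1,\ldots,\theta_l$ to be
non-zero generators of it.
\end{proof}

\begin{proposition}\label{prop:cone}
There are non-zero $\theta_1,\ldots,\theta_l\in\Lambda$ such that, for every $P$
and every regular frame $w$, the set $U(w)$ is open, and
\[
U(w)*\hG\quad\Longleftrightarrow\quad\theta_1(w),\ldots,\theta_l(w)\in R.
\]
\end{proposition}

\begin{proof}
For $\sigma\in K$, solve the triangular system \eqref{eq:tri} for $\lambda$ by
setting
\[
\psi_{\sigma,i}
=t_{ii}^{-1}\bigl(Y_i-q_{\sigma,i}(w,\psi_{\sigma,1},\ldots,\psi_{\sigma,i-1})\bigr)
\ \in\ \Lambda[Y_1,\ldots,Y_h].
\]
For regular $w$ this is the only solution in $L^h$. Hence, for
$y\in c_\sigma\hN$,
\begin{equation}\label{eq:member}
y\in U(w)\quad\Longleftrightarrow\quad
\psi_{\sigma,i}(w,y[1],\ldots,y[h])\in R\ \text{ for }i=1,\ldots,h.
\end{equation}
In particular $U(w)$ is open.

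As $U(w)$ is non-empty, we have $U(w)*\hG$ if and only if
\begin{equation}\label{eq:closed}
g\,y^{-1}z\,g^{-1}\in U(w)\qquad\text{for all }y,z\in U(w),
\end{equation}
where $g=1$ if $*$ is $\leq$, and $g$ runs through $\hG$ if $*$ is $\lhd$. Put
$y=\phi_\sigma(w,\lambda)$ and $z=\phi_{\sigma'}(w,\lambda')$, and in the normal
case put $g=(\rho,\nu)\in F\times R^h$. For each of the finitely many choices of
$\sigma$, $\sigma'$ and $\rho$, the element $gy^{-1}zg^{-1}$ has a fixed image in
$F$, which lies in $K$ because $K*F$. Its coordinates are polynomials over $\Q$
in $w,\lambda,\lambda',\nu$, independent of $P$. Substitute them into
\eqref{eq:member}. Condition \eqref{eq:closed} then says that finitely many fixed
elements of $\Lambda[\lambda,\lambda',\nu]$, evaluated at $w$, take values in $R$
for all $\lambda,\lambda',\nu\in R^h$. Now apply Lemma \ref{lem:finite}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:P} and \ref{thm:1}]
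For $1\leq j\leq l$, write $\theta_j=g_j/f_j$ with $g_j\in\Q[w]$ and $f_j$ a
power of $\Delta$. Complete these to cone integral data $\D$ by taking
\[
f_0=\Delta,\qquad g_0=\prod_{j=1}^h t_{jj}^{\,h-j}.
\]
By Proposition \ref{prop:cone}, the regular frames in
$\prod_{p\in P}\M(\D,p)\subseteq R^m$ form the disjoint union of the sets
$\Omega_U$, where $U*\hG$ is open and $\pi(U)=K$.

Put $s'=s-h-|K|+1$. The function $|f_0|^{s'}|g_0|$ is bounded for $\Re(s')>0$. By
Proposition \ref{prop:measure}, it has the constant value
$\prod_j d_j^{-s+j+|K|-1}$ on $\Omega_U$, and its integral over $\Omega_U$ is
$\kappa^h(d_1\cdots d_h)^{-s}$. Fubini's theorem and Lemma \ref{lem:open} now
give
\[
\prod_{p\in P}Z_\D(s',p)
=\kappa^h\sum_U\bigl(d_1(U)\cdots d_h(U)\bigr)^{-s}
=\kappa^h\sum_{P\text{-numbers }n}a_n^*(S,K)\,n^{-s}.
\]
This is Theorem \ref{thm:P}.

The case $P=\{p\}$ is the local formula of Theorem \ref{thm:1}. It shows that
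$a_{p,0}=(1-p^{-1})^h$, because $a_1^*(S,K)=1$. Letting $P$ exhaust the primes,
we obtain $\zeta_{S,K}^*(s)=\prod_p\zeta_{S,K,p}^*(s)=Z_\D(s')$. This is an
identity of Dirichlet series with non-negative coefficients, and so of functions
on their half-plane of convergence.
\end{proof}

\begin{remark}
The data $\D$ can be written down from Hall's polynomials. Suppose that the
members of $\Theta$ in Lemma \ref{lem:finite} have degree at most $D$ in each
$X_i$. By Newton's interpolation formula, their non-zero values at the points of
$\{0,1,\ldots,D\}^n$ can then serve as the $\theta_j$.
\end{remark}

\subsection{Invariance of the abscissa of convergence}
From here on we use the analytic theory of cone integrals, as \cite{Su} does. We
need the following results of Denef \cite{De} and of du Sautoy and Grunewald
\cite[Theorems 1.3 and 1.5, and Section 4]{dSG}.
\begin{enumerate}[(a)]
\item Each $Z_\D(s,p)$ lies in $\Q(p^{-s})$, with numerator and denominator of
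degree bounded independently of $p$.
\item Suppose that $Z_\D(s,p)$ is non-constant for all but finitely many $p$.
Then $Z_\D(s)$ has a rational abscissa of convergence $\alpha$, strictly larger
than that of each $Z_\D(s,p)$. It extends meromorphically to
$\Re(s)>\alpha-\delta$ for some $\delta>0$, with a pole at $\alpha$ and no other
pole on the line $\Re(s)=\alpha$.
\end{enumerate}

\begin{lemma}\label{lem:dich}
Either $\zeta_{S,K}^*(s)$ is a Dirichlet polynomial, or $\zeta_{S,K,p}^*(s)$ is
non-constant for every $p\nmid|K|$. In both cases, deleting finitely many Euler
factors does not change the abscissa of convergence.
\end{lemma}

\begin{proof}
Let $H=\pi^{-1}(K)$ and $p\nmid|K|$. If $*$ is $\leq$, the Schur--Zassenhaus
theorem gives a complement $A/N^p$ to the non-trivial finite $p$-group $N/N^p$ in
$H/N^p$. If $*$ is $\lhd$ and $H/[H,H]$ is infinite, take $A=[H,H]H^p$. In both
cases $A$ contributes a non-constant term to $\zeta_{S,K,p}^*(s)$.

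Suppose finally that $*$ is $\lhd$ and $H/[H,H]$ is finite. Let $c$ be the
nilpotency class of $N$. Then $H/\gamma_{c+1}(H)$ is a finitely generated
nilpotent group with finite abelianization, so it is finite. Every $A$ being
counted contains $\gamma_{c+1}(H)$, because $H/A\cong N/(A\cap N)$. Hence
$\zeta_{S,K}^\lhd(s)$ is a Dirichlet polynomial.

The last assertion is clear for a Dirichlet polynomial. Otherwise it follows from
Theorem \ref{thm:1} and (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Identify the two completions with one extension
$1\to\mathfrak N\to\mathfrak G\to F\to1$. Following \cite{Su}, we compare both
groups with $G=\langle G',G''\rangle\leq\mathfrak G$. The subgroup
$N=G\cap\mathfrak N$ has finite index in the finitely generated group $G$, so we
obtain a virtually $\tau$-group $S$. By symmetry, it is enough to show that
$\alpha^*_{S',K}=\alpha^*_{S,K}$.

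Each $x_i$ has a positive power in $N'$, so the central series $(N'\cap N_i)_i$
has infinite cyclic factors. It yields a Mal'cev basis $t_1,\ldots,t_h$ of $N'$
with $t_i\in N_i$ and $t_{ii}\neq0$. Together with lifts $u_\sigma\in G'$, this
is a frame $w$ for the whole group $F$, with integer coordinates. In these
coordinates on $G'$, the inclusion $G'\to G$ is the map
$(\sigma,\lambda)\mapsto\phi_\sigma(w,\lambda)$.

Take $P=\{p\}$ with $p\nmid\Delta(w)$. The inclusion extends to a continuous
homomorphism of compact groups $\widehat{G'}\to\hG$ over $F$, which is bijective
by \eqref{eq:tri}. Lemma \ref{lem:open} gives
$\zeta^*_{S',K,p}(s)=\zeta^*_{S,K,p}(s)$ for these $p$, and Lemma \ref{lem:dich}
lets us ignore the other primes.
\end{proof}

\subsection{An upper bound and the proof of Theorem \ref{thm:3}}
The next inequality is proved in \cite{Su} by adapting
\cite[Proposition 5.6.4]{LS}. Lemma \ref{lem:dich} reduces it to the coprime
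case.

\begin{proposition}\label{prop:bound}
We have $\alpha_{S,K}^*\leq\alpha_N^*+1$.
\end{proposition}

\begin{proof}
Let $p\nmid|K|$, and let $A*G$ satisfy $\pi(A)=K$ and $[N:B]=p^k$, where
$B=A\cap N$. Then $B*N$. Let $C$ be the normalizer of $B$ in $\pi^{-1}(K)$. The
group $A/B$ is a complement to the normal Sylow $p$-subgroup $(C\cap N)/B$ of
$C/B$. By the Schur--Zassenhaus theorem, all such complements are conjugate under
$(C\cap N)/B$. So at most $p^k$ subgroups $A$ give the same $B$. Thus
$\zeta_{S,K,p}^*(s)$ is dominated coefficientwise by the factor at $p$ of
$\zeta_N^*(s-1)$. By Lemma \ref{lem:dich}, the primes dividing $|K|$ may be
ignored.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Part III follows from Theorem \ref{thm:1}, Lemma \ref{lem:dich}, (a) and (b).

By \eqref{eq:sum}, $\alpha_G^*$ is the largest of the numbers $\alpha_{S,K}^*$.
The term with $K=1$ is not a Dirichlet polynomial, since it counts all the
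subgroups $N^n$. So $\alpha_G^*$ is rational. The rest of I follows from Theorem
\ref{thm:2}, Proposition \ref{prop:bound} and the bound $\alpha_N^*\leq h$ of
\cite[Proposition 1]{GSS}.

Part II follows from III and \eqref{eq:sum}. The poles at $\alpha_G^*$ cannot
cancel, because every term is positive for real $s>\alpha_G^*$.
\end{proof}

\end{document}
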